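# Cut-and-paste in arbitrary spacetimes: null shells as limits of smooth sandwich metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Penrose's cut-and-paste method describes a null thin shell by a metric with a Dirac term. Manzano, Ohanyan and Steinbauer extended it to shells with pressure and energy flux on totally geodesic hypersurfaces of constant-curvature spacetimes, obtaining a Lipschitz metric and, formally, a distributional one. We treat arbitrary null hypersurfaces in arbitrary spacetimes and make the distributional form rigorous. Its regularisations of width $\varepsilon$ obey a dichotomy. Either they converge to a null shell, together with their curvature and transversal geodesics, or their null Ricci curvature takes negative values of order $\varepsilon^{-2}$. Every null shell arises through the first alternative. We characterise the shells that admit Penrose's form with a fixed profile function, and show that some do not. Finally, a shell spacetime satisfies the null energy condition if and only if it is locally a limit, with curvature, of smooth spacetimes that do.

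## 1 Introduction

A thin layer of matter or radiation moving at the speed of light is modelled in General Relativity by a null shell. Two smooth spacetimes are glued along null boundaries, and the curvature acquires a Dirac term on the seam. Matching theory [1, 10] determines which gluings are allowed and what matter they carry. Penrose's cut-and-paste method [17] keeps the background coordinates on both sides and records the gluing in the metric itself. In Minkowski space, the shift $V\mapsto V+f(z)$ along the generators of $\{U=0\}$ corresponds to

$$
-2\,dU\,dV+|dz|^2+2f(z)\,\delta(U)\,dU^2. \tag{1.1}
$$

Such a metric is too singular for the general theory of distributional curvature [4], and it is related to a Lipschitz metric only by a discontinuous change of coordinates. This relation was made rigorous for $pp$-waves by Kunzinger and Steinbauer [8], and for nonexpanding waves in (anti-)de Sitter space by Sämann, Schinnerl, Steinbauer and Švarc [20]. In both works the shift is constant along each generator. For expanding waves the singular form contains $\delta^2$ and has been regarded as formal [18, 19], although the impulsive limit was carried out for an explicit family in [5].

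The work closest to ours is that of Manzano, Ohanyan and Steinbauer [11]. They allow an arbitrary jump $v\mapsto H(v,z)$, and hence pressure and energy flux, on a totally geodesic null hypersurface of a constant-curvature spacetime. They find an explicit Lipschitz metric [11, Thm. 4.1 and Sec. 6] and derive a distributional form by formal products. They leave open the meaning of $\delta(U)$ in this setting, the dependence of the profile on the background coordinates, and the analysis of the geodesics and of the discontinuous transformation [11, Rem. 5.2].

We address these questions with no assumption on the curvature of the spacetimes or on the expansion and shear of the hypersurface. We first write down the Lipschitz metric of a general null matching (Theorem 3.1). When both sides have constant curvature, it is given by a closed formula for every null boundary.

Our main result is Theorem 4.2. It gives a necessary and sufficient condition for a regularised cut-and-paste metric to converge to a shell. When the condition holds, the discontinuous transformation is a limit of smooth ones, the metrics converge uniformly at rate $\varepsilon$, and their curvatures converge as measures. Every null shell is obtained in this way (Corollary 4.4). As in [21, 8, 20], the coordinates are built from a congruence of null geodesics. The general case becomes accessible because the singular terms can be removed by a flow, after which the geodesic equations are a regular perturbation problem.

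On a totally geodesic hypersurface of any spacetime we obtain a Penrose form for every jump function (Theorem 5.1). If the profile is a fixed smooth function $f$, the jump is the time-one map of $f\partial_V$, and some shells in Minkowski space are not of this kind (Proposition 5.2). In constant curvature, our thick shells have pointwise exactly the matter type of the thin shell (Theorem 5.4).

We then show that every null shell spacetime satisfying the null energy condition, or a lower bound on timelike Ricci curvature, can be smoothed so as to keep that condition (Theorem 6.1). Smoothings with timelike Ricci bounds were constructed for nonexpanding impulsive waves in constant curvature by Mondino, Ryborz and Sämann [14]. Section 7 contains examples, including the expanding waves.

Our convergence statements are local, on relatively compact sets, and we do not treat geodesics tangent to the shell.

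### 1.1 Notation and conventions

Spacetimes have dimension $n+1\ge3$ and signature $(-,+,\dots,+)$. Greek indices refer to spacetime, $a,b,\dots$ to a null hypersurface, and $A,B,\dots$ to its cross-sections. Juxtaposition of one-forms denotes the symmetric product. We put $\operatorname{Ric}_{\beta\delta}=g^{\alpha\gamma}R_{\alpha\beta\gamma\delta}$. Constant curvature $K$ means that the Riemann tensor equals
$$\operatorname{Riem}_K(g)_{\alpha\beta\gamma\delta}=K(g_{\alpha\gamma}g_{\beta\delta}-g_{\alpha\delta}g_{\beta\gamma}).$$

A *mollifier* is a smooth function $\psi$ with support in $[-1,1]$ and unit integral. We write
$$\delta_\varepsilon(U)=\varepsilon^{-1}\psi(U/\varepsilon),\qquad \theta_\varepsilon(U)=\int_{-\infty}^U\delta_\varepsilon .$$
Estimates on compact sets are made in finitely many fixed charts.

## 2 Null matchings

Let $(\mathcal M^\pm,g^\pm)$ be spacetimes with null boundaries, with $\mathcal M^-$ to the past of its boundary and $\mathcal M^+$ to the future of its boundary. We extend both metrics smoothly a little beyond the boundaries.

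A *matching* consists of an $n$-manifold $\mathcal N$ and diffeomorphisms $\phi^\pm$ from $\mathcal N$ onto the two boundaries that induce the same degenerate metric $\gamma$ and the same future orientation of the generators. These are the usual junction conditions [1, 10]. We write $\mathcal M$ for the glued manifold.

We shall use the following fact repeatedly. Let $\Pi$ be a null hyperplane in a Lorentzian vector space, with null vector $k\in\Pi$. Let $\ell\in\Pi^*$ satisfy $\ell(k)\neq0$, and let $m\in\mathbb R$. Then there is exactly one vector $X$ with

$$
g(X,\cdot)|_\Pi=-\ell,\qquad g(X,X)=m. \tag{2.1}
$$

Indeed, the first equation defines a line parallel to $k$, and on this line $g(X,X)$ is a nonconstant affine function.

Fix a future generator $k$ of $\mathcal N$ and a one-form $\ell$ with $\ell(k)=1$. Let $P^{ab}$ be the inverse of $\gamma$ on $\ker\ell$. Taking $m=0$ in (2.1) defines future null vector fields $L^\pm$ transversal to the boundaries, and along the boundaries $(g^\pm)^{-1}=P-k\otimes L^\pm-L^\pm\otimes k$. Put

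$$
B^\pm_{ab}=-g^\pm(\nabla_aL^\pm,\partial_b\phi^\pm)=\partial_a\ell_b+g^\pm(L^\pm,\nabla_a\partial_b\phi^\pm),\qquad Y^\pm_{ab}=B^\pm_{(ab)}. \tag{2.2}
$$

The jump $[Y]=Y^+-Y^-$ is the tensor used in [11], where the rigging is $-L^\pm$. The energy density, energy flux and pressure of the shell are

$$
\rho=P^{ab}[Y_{ab}],\qquad j=-[Y](k,\cdot)|_{\ker\ell},\qquad p=[Y](k,k). \tag{2.3}
$$

## 3 Lipschitz continuous metric form

Define

$$
T^\pm(u,y)=\exp_{\phi^\pm(y)}(uL^\pm),\qquad y\in\mathcal N. \tag{3.1}
$$

These maps are diffeomorphisms near $u=0$. Using $T^-$ for $u\le0$ and $T^+$ for $u\ge0$ gives coordinates on a neighbourhood of the shell, and we give $\mathcal M$ the corresponding smooth structure. For $\ell=dv$ they are the familiar Gaussian null coordinates.

The $u$-lines are affinely parametrised null geodesics. Hence $g_{uu}=0$ and $\partial_ug_{ua}=g(\partial_u,\nabla_a\partial_u)=0$, so $g_{ua}=-\ell_a$. The remaining components are $g^\pm(J_a,J_b)$, where $J_a=\partial_aT^\pm$ is the Jacobi field with initial value $\partial_a\phi^\pm$ and initial derivative $\nabla_aL^\pm$.

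In constant curvature $K$ the Jacobi equation reads $\nabla_u^2J_a=-K\ell_aL$. Up to parallel transport,

$$
J_a=\partial_a\phi+u\nabla_aL-\tfrac12Ku^2\ell_aL.
$$

Since $\nabla_aL$ is orthogonal to $L$, we have $g(\nabla_aL,\nabla_bL)=P^{cd}B_{ac}B_{bd}$. This proves the following.

**Theorem 3.1.** *For any null matching, the metric near the shell is the locally Lipschitz metric*

$$
g=-2\,du\,\ell+q,\qquad q=q^\pm\ \text{ for }\pm u\ge0, \tag{3.2}
$$

*where $q^\pm_{ab}=g^\pm(J_a,J_b)=\gamma_{ab}-2uY^\pm_{ab}+O(u^2)$. If $g^\pm$ have constant curvatures $K_\pm$, then for arbitrary null boundaries*

$$
q^\pm_{ab}=\gamma_{ab}-2uY^\pm_{ab}+u^2\big(P^{cd}B^\pm_{ac}B^\pm_{bd}+K_\pm\ell_a\ell_b\big). \tag{3.3}
$$

For null hyperplanes in Minkowski space and $\ell=dv$, one has $B^-=0$ and $B^+=[Y]$. Then (3.3) is the metric of [11, Thm. 4.1].

We next record how curvature behaves. In any chart,

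$$
R_{\alpha\beta\gamma\delta}=\tfrac12\big(\partial_\beta\partial_\gamma g_{\alpha\delta}+\partial_\alpha\partial_\delta g_{\beta\gamma}-\partial_\alpha\partial_\gamma g_{\beta\delta}-\partial_\beta\partial_\delta g_{\alpha\gamma}\big)+g^{-1}*\partial g*\partial g, \tag{3.4}
$$

where the last term stands for contractions quadratic in $\partial g$. For a symmetric tensor $Z$, and with $u_\alpha=\partial_\alpha u$, let

$$
\mathcal R(Z)_{\alpha\beta\gamma\delta}=u_\alpha u_\gamma Z_{\beta\delta}+u_\beta u_\delta Z_{\alpha\gamma}-u_\alpha u_\delta Z_{\beta\gamma}-u_\beta u_\gamma Z_{\alpha\delta}.
$$

This tensor depends only on the restriction of $Z$ to $\ker du$. For a metric of the form (3.2), the derivative $\partial_u^2q$ enters (3.4) only through $\mathcal R(-\frac12\partial_u^2q)$. Thus $\operatorname{Riem}(g)$ is the curvature of the two sides plus $\mathcal R([Y])\delta(u)$.

The Ricci and Einstein contractions of $\mathcal R(Z)$, with respect to any metric, are

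$$
\mathcal S(Z)=|du|^2Z+(\operatorname{tr}Z)\,du^2-2\,du\,Z(\nabla u,\cdot),\qquad \mathcal G(Z)=\mathcal S(Z)-\tfrac12\big(\operatorname{tr}\mathcal S(Z)\big)g.
$$

Since $\operatorname{tr}\mathcal S(Z)=2|du|^2\operatorname{tr}Z-2Z(\nabla u,\nabla u)$, we obtain

$$
\mathcal G(Z)(\nabla u,\cdot)=0. \tag{3.5}
$$

On the shell, $\nabla u=-k$. For $X=aL+bk+W$ with $W\in\ker\ell$, this gives

$$
\mathcal G([Y])(X,X)=\rho a^2-2a\,j(W)+p|W|^2,\qquad \operatorname{tr}\mathcal S([Y])=-2p. \tag{3.6}
$$

**Definition 3.2.** Smooth metrics on a relatively compact open set *converge with curvature* to $g$ if they converge uniformly, their first derivatives are uniformly bounded and converge almost everywhere, and their second derivatives are bounded in $L^1$.

In that case the quadratic terms in (3.4) converge in $L^1$. The Riemann, Ricci and Einstein tensors are therefore bounded in $L^1$ and converge weakly, as measures, to those of $g$.

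## 4 Distributional metric form

Identify neighbourhoods of the two boundaries, in any way, with a neighbourhood of $\mathcal N=\{U=0\}$ in $\mathbb R\times\mathcal N$, so that $\mathcal M^\pm$ correspond to $\pm U\ge0$. Let $\gamma^\pm$ be the induced metrics. A matching then has the form $\phi^-=\mathrm{id}$, $\phi^+=\Phi$, with $\Phi^*\gamma^+=\gamma^-$.

**Definition 4.1.** A *sandwich* consists of two families, defined near $\mathcal N$ and smooth jointly in $s\in\mathbb R$ and the point:

- Lorentzian metrics $G_s$ for which $\mathcal N$ is null, with $G_s=g^\pm$ for $\pm s\ge1$;
- vector fields $\xi_s=\xi_s^a(U,y)\partial_a$, vanishing for $|s|\ge1$.

We assume that the flow $\partial_s\Phi_s=\xi_s(0,\Phi_s)$, $\Phi_{-1}=\mathrm{id}$, consists of diffeomorphisms of $\mathcal N$. The *sandwich metrics* are

$$
g_\varepsilon=G_s-\frac2\varepsilon\,dU\,G_s(\xi_s,\cdot)+\frac1{\varepsilon^2}G_s(\xi_s,\xi_s)\,dU^2,\qquad s=U/\varepsilon. \tag{4.1}
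$$

The metric $g_\varepsilon$ is obtained from $G_s$ by replacing $dy^a$ with $dy^a-\varepsilon^{-1}\xi_s^a\,dU$. It is therefore smooth and Lorentzian, and it equals $g^\pm$ outside the layer $|U|\le\varepsilon$. For $G_s$ flat and $\xi_s=\psi(s)f(z)\partial_V$, it is the usual regularisation of (1.1).

Put
$$\gamma_s=\Phi_s^*(G_s|_{T\mathcal N}).$$
If $c$ is a $g^-$-geodesic that meets $\mathcal N$ transversally at $c(0)$, moving towards $U>0$, let $c_\varepsilon$ be the $g_\varepsilon$-geodesic that agrees with $c$ before the layer.

**Theorem 4.2.** *Every sandwich falls under one of the following two cases.*

**(A)** *The metric $\gamma_s$ is independent of $s$. Then $\Phi=\Phi_1$ is a matching; let $g$ be its Lipschitz metric (3.2). For every relatively compact open $\mathcal N'\subset\mathcal N$ there are $u_0>0$ and, for small $\varepsilon$, smooth embeddings $T_\varepsilon:(-u_0,u_0)\times\mathcal N'\to\mathbb R\times\mathcal N$ with the following properties.*

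1. *$T_\varepsilon\to T^\pm$ with all derivatives on compact subsets of $\{\pm u>0\}$.*
2. *$T_\varepsilon^*g_\varepsilon=g+O(\varepsilon)$ uniformly, and $T_\varepsilon^*g_\varepsilon$ converges to $g$ with curvature.*

*Moreover, for $c$ of any causal character with $c(0)=y$, the geodesic $c_\varepsilon$ crosses the layer. For small positive parameter values it converges, locally with all derivatives, to the $g^+$-geodesic $c^+$ determined at parameter $0$ by*

$$
c^+=\Phi(y),\qquad g^+(\dot c^+,d\Phi\,\cdot)=g^-(\dot c,\cdot)|_{T_y\mathcal N},\qquad g^+(\dot c^+,\dot c^+)=g^-(\dot c,\dot c). \tag{4.2}
$$

**(B)** *The metric $\gamma_s$ depends on $s$. Then there are a null geodesic $c$ and a constant $C>0$ such that, for all small $\varepsilon$,*

$$
\operatorname{Ric}(g_\varepsilon)(\dot c_\varepsilon,\dot c_\varepsilon)\le-C\varepsilon^{-2}
$$

*at some point of $c_\varepsilon$.*

*Proof.* **Step 1: removing the singular terms.** Let $\Psi_\varepsilon(U,y)=(U,\Phi_{U/\varepsilon}(y))$, and write $\xi_s(U,\cdot)-\xi_s(0,\cdot)=U\xi'_s(U,\cdot)$ with $\xi'_s$ smooth. Then

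$$
\Psi_\varepsilon^*\big(dy^a-\varepsilon^{-1}\xi_s^a\,dU\big)=\partial_b\Phi^a_s\,dy^b-s\,\xi_s'^{\,a}(U,\Phi_s(y))\,dU,\qquad s=U/\varepsilon.
$$

The right side depends on $\varepsilon$ only through $s$. Hence $\Psi_\varepsilon^*g_\varepsilon=\tilde G_{U/\varepsilon}$ for a smooth family $\tilde G_s$ of Lorentzian metrics that is independent of $\varepsilon$. This family induces $\gamma_s$ on $\mathcal N$. It equals $g^-$ for $s\le-1$ and $(\mathrm{id}\times\Phi_1)^*g^+$ for $s\ge1$.

We work with $\tilde G_{U/\varepsilon}$ from now on. Along $\mathcal N$ we have $\tilde G_s^{UU}=0$, and $k_s^a=-\tilde G_s^{Ua}$ spans the kernel of $\gamma_s$. For $|s|\ge1$ it is the future generator of the corresponding side.

**Step 2: geodesics in the layer.** Describe $c$ by the data
$$y_0=c(0),\qquad \ell=-g^-(\dot c(0),\cdot)|_{T\mathcal N},\qquad m=g^-(\dot c,\dot c).$$
Then $\ell(k_{-1})=\dot U(0)>0$. Fix $s_0\le-1$ and $s_1>s_0$, and suppose that $\ell(k_s)>0$ for all $s\le s_1$.

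Let $\pi_\alpha$ be the momentum of $c_\varepsilon$. At $U=0$ and $\pi_a=-\ell_a$, the constraint $\tilde G_s^{\alpha\beta}\pi_\alpha\pi_\beta=m$ is linear in $\pi_U$, with coefficient $2\ell(k_s)>0$. By the implicit function theorem it determines $\pi_U$ as a smooth function of $(s,U,y,\pi_a,m)$ near these values, for $s\in[s_0,s_1]$. The remaining Hamilton equations, with affine parameter $u$, are

$$
\dot U=\tilde G_s^{U\beta}\pi_\beta>0,\qquad \dot y^a=\tilde G_s^{a\beta}\pi_\beta,\qquad \dot\pi_a=-\tfrac12(\partial_a\tilde G_s^{\alpha\beta})\pi_\alpha\pi_\beta.
$$

No derivative of the metric in $U$ or $s$ occurs. With $s$ as independent variable, these equations take the form

$$
\frac{d}{ds}(u,y,\pi_a)=\varepsilon\,\mathcal F(s,\varepsilon s,y,\pi_a,m), \tag{4.3}
$$

with $\mathcal F$ smooth. The initial values at $s=s_0$ are those of $c$ at $U=\varepsilon s_0$. They are smooth in $(\varepsilon,y_0,\ell,m)$, including at $\varepsilon=0$.

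At $\varepsilon=0$ the solution is the constant $(0,y_0,-\ell_a)$. For small $\varepsilon$ the solution therefore exists on $[s_0,s_1]$, and it is smooth in $(\varepsilon,s,y_0,\ell,m)$ up to and including $\varepsilon=0$. In particular,

$$
u=\varepsilon w,\qquad y=y_0+\varepsilon Z,\qquad \partial_sw=1/\dot U>0, \tag{4.4}
$$

with $w$ and $Z$ smooth in the same variables.

**Step 3: the null congruence.** Now take $m=0$, and let $\ell$ be a one-form with $\ell(k_s)>0$ for $s\le s_1$. Let $u\mapsto\tilde T_\varepsilon(u,y)$ be the geodesic that continues $u\mapsto T^-(u,y)$. As in Section 3, the pull-back metric has the form $-2\,du\,\ell+q_\varepsilon$.

By (4.4) we can solve for $s$ as a smooth function of $(\varepsilon,w,y)$, which gives

$$
\tilde T_\varepsilon(\varepsilon w,y)=(\varepsilon s,\;y+\varepsilon Z).
$$

Thus $\partial_a\tilde T_\varepsilon=\partial_a+O(\varepsilon)$. The vector $\partial_u\tilde T_\varepsilon$ is bounded, and its $U$-component is bounded away from zero. So $\tilde T_\varepsilon$ is a local diffeomorphism in this region. Furthermore,

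$$
q_\varepsilon(\varepsilon w,y)=Q(\varepsilon,w,y),\qquad Q(0,w,y)=\gamma_{s(0,w,y)}(y), \tag{4.5}
$$

where $Q$ is smooth up to $\varepsilon=0$.

**Step 4: case (A).** All $k_s$ span the same line, so by continuity they are positive multiples of each other. Hence $\Phi$ is a matching, and Step 2 applies to every $c$ and every $s_1$.

At $s=1$, the position and momentum of $c_\varepsilon$ are smooth in $\varepsilon$. At $\varepsilon=0$ they describe the vector at $y_0$ with tangential momentum $-\ell$ and squared norm $m$. After applying $\mathrm{id}\times\Phi$ this is (4.2), which has a unique solution by (2.1). Beyond the layer $c_\varepsilon$ is a $g^+$-geodesic, with $\dot U>0$ on a fixed parameter interval. The assertion about geodesics follows from smooth dependence on initial data.

Put $T_\varepsilon=\Psi_\varepsilon\circ\tilde T_\varepsilon$. Choose $C_0$ such that the layer corresponds to parameters $|u|<C_0\varepsilon$, and choose $-s_0$ and $s_1$ so large that (4.5) covers $|w|\le C_0$. There are three regions.

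- For $u\le-C_0\varepsilon$ we have $T_\varepsilon=T^-$ and $q_\varepsilon=q$.
- For $u\ge C_0\varepsilon$, the map $T_\varepsilon$ agrees with a family of $g^+$-geodesics that is smooth in $(\varepsilon,u,y)$ and equals $T^+$ at $\varepsilon=0$. Hence $q_\varepsilon-q=O(\varepsilon)$ with all derivatives.
- For $|u|\le C_0\varepsilon$, equation (4.5) gives $q_\varepsilon=\gamma^-+\varepsilon\,b(\varepsilon,u/\varepsilon,y)$ with $b$ smooth. Hence $q_\varepsilon-q=O(\varepsilon)$, the first derivatives of $q_\varepsilon$ are bounded, and its second derivatives are $O(\varepsilon^{-1})$.

The last region has volume $O(\varepsilon)$, so properties 1 and 2 follow.

It remains to check that $T_\varepsilon$ is injective. The function $U$ increases strictly along each geodesic of the congruence. Consider the map sending $y$ to the point where $\tilde T_\varepsilon(\cdot,y)$ meets a given level of $U$. For small $\varepsilon$ and small levels, this map is uniformly $C^1$-close to the identity on a compact neighbourhood of $\overline{\mathcal N'}$. It is therefore injective on $\mathcal N'$, which proves the claim for small $u_0$.

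**Step 5: case (B).** Suppose that no geodesic as in (B) exists. We show that $\gamma_s(y)$ is constant for every $y$.

Fix a covector $\ell$ at $y$ with $\ell(k_s)>0$ for $s\le s_1$. Choose coordinates $(v,z)$ with $dv=\ell$ at $y$, and apply Step 3 to $dv$. Then $\partial_u$ generates the null hypersurfaces $\{v=\mathrm{const}\}$. Let $\mathcal A=(\det Q_{AB})^{1/(2n-2)}$, and let $\sigma$ be the trace-free part of $\frac12\partial_wQ_{AB}$. The Raychaudhuri equation is

$$
\varepsilon^2\operatorname{Ric}(\partial_u,\partial_u)=-(n-1)\frac{\partial_w^2\mathcal A}{\mathcal A}-|\sigma|^2. \tag{4.6}
$$

The right side is smooth up to $\varepsilon=0$, and by our supposition it is nonnegative there. Set $\varepsilon=0$, so that $Q_{AB}$ is $\gamma_s|_{\ker\ell}$. Then $\mathcal A$ is concave in $w$ and constant for $s\le-1$. Hence it is nonincreasing for $s\le s_1$.

We claim that the direction of $k_s$ is constant. Rescale $k_s$ by a positive factor so that $k_s\otimes k_s$ is the adjugate of the matrix of $\gamma_s$ in a fixed basis. Then $\mathcal A^{n-1}$ is a positive constant times $\ell(k_s)$. We have therefore shown that, for every covector $\ell$,

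$$
\ell(k_s)>0\ \text{ for all }s\le s_1\quad\Longrightarrow\quad \ell(k_s)\text{ is nonincreasing for }s\le s_1. \tag{4.7}
$$

Suppose that the direction changes, and let $s_*$ be the last time up to which it is constant. Choose $\ell_0$ with $\ell_0(k_{s_*})=1$, and $s_1>s_*$ with $\ell_0(k_s)\ge\frac34$ on $[s_*,s_1]$. Some $k_s$ in this interval is not parallel to $k_{s_*}$. So there is a covector $\ell_1$ with $\ell_1(k_{s_*})=0$, with $|\ell_1(k_s)|\le\frac12$ on $[s_*,s_1]$, and with $\ell_1(k_{s'})=\frac12$ for some $s'$ in that interval. The covector $\ell=\ell_0+\ell_1$ is positive on $k_s$ for all $s\le s_1$, yet
$$\ell(k_{s'})\ge\tfrac54>1=\ell(k_{s_*}).$$
This contradicts (4.7) and proves the claim.

We may now take any $\ell$ with $\ell(k_{-1})>0$, and any $s_1$. The concave function $\mathcal A$ is constant both for $s\le-1$ and for $s\ge1$, so it is constant. Then (4.6) gives $\sigma=0$, and $\gamma_s|_{\ker\ell}$ is constant. Since the kernel of $\gamma_s$ is also constant, so is $\gamma_s$. $\square$

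**Remark 4.3.** (i) The proof uses the sandwich only near the curves $s\mapsto(0,\Phi_s(y))$. It therefore applies when the flow is defined only on an open subset of $\mathcal N$, and the sandwich only near these curves.

(ii) A sandwich whose metrics satisfy the null energy condition necessarily converges to a null shell. For sandwiches, this is a null counterpart of the conjecture of Marolf and Yaida [12] that positive energy forces the induced metric of a timelike thin wall to be continuous. They also use the Raychaudhuri equation for this purpose.

To construct sandwiches of type (A), identify the boundaries so that $\gamma^+=\gamma^-=\gamma$. This is possible whenever a matching exists. For $0\le t\le1$, the tensor $G^t=(1-t)g^-+tg^+$ induces $\gamma$ on $\mathcal N$ and satisfies $G^t(k,\partial_U)<0$. It is thus Lorentzian near $\mathcal N$.

**Corollary 4.4.** *Let $\Phi^t$, $0\le t\le1$, be a smooth path of isometries of $(\mathcal N,\gamma)$ from the identity to $\Phi$, with generator $\Xi^t$. For every mollifier $\psi\ge0$, the metrics*

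$$
g_\varepsilon=G^t-2\delta_\varepsilon(U)\,dU\,G^t(\Xi^t,\cdot)+\delta_\varepsilon(U)^2\,G^t(\Xi^t,\Xi^t)\,dU^2,\qquad t=\theta_\varepsilon(U), \tag{4.8}
$$

*converge, in the sense of Theorem 4.2(A), to the shell with matching $\Phi$. Every null shell arises in this way. If $G_s=g_0$ is a single background metric, sandwiches of type (A) produce exactly the matchings that are joined to the identity by a smooth path of isometries of $\gamma$.*

*Proof.* The sandwich (4.8) has flow $\Phi_s=\Phi^{\theta_1(s)}$, so $\gamma_s=\gamma$. To obtain a given shell, identify the boundaries by its matching, or by any matching isotopic to it through matchings. If $G_s=g_0$, condition (A) says precisely that every $\Phi_s$ is an isometry. $\square$

## 5 Totally geodesic hypersurfaces

Let $g_0$ be any spacetime metric, and let $\mathcal N=\mathbb R\times\Sigma$ be a null hypersurface with generators along $\mathbb R$. Near $\mathcal N$, choose coordinates $(U,V,z)$ in which the level sets of $U$ are null and generated by $\partial_V$. Such coordinates are obtained by sliding $\Sigma$ off $\mathcal N$ and following its null normal geodesics. Then $g_0(\partial_V,\cdot)=-\alpha\,dU$ with $\alpha>0$.

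For $G_s=g_0$ and $\xi_s=f_s\partial_V$, the quadratic term in (4.1) vanishes and

$$
g_\varepsilon=g_0+2\alpha\,\varepsilon^{-1}f_{U/\varepsilon}\,dU^2. \tag{5.1}
$$

A *jump function* is a smooth function $H(v,z)$ such that $\partial_vH>0$ and $H(\cdot,z)$ maps $\mathbb R$ onto $\mathbb R$. Surjectivity can be dropped by Remark 4.3(i). If $\mathcal N$ is totally geodesic, then $\pounds_{\partial_V}\gamma=0$, so $\Phi(v,z)=(H(v,z),z)$ is a matching [2, 10].

**Theorem 5.1.**

1. *The sandwich (5.1) is of type (A) if and only if every $f_s$ vanishes at all points of $\mathcal N$ where the null second fundamental form is nonzero.*

2. *Let $\mathcal N$ be totally geodesic, $H$ a jump function and $\psi\ge0$. The shell with jump $H$ is the limit, in the sense of Theorem 4.2(A), of*
$$
g_\varepsilon=g_0+2\alpha\,\big(H(v,z)-v\big)\,\delta_\varepsilon(U)\,dU^2, \tag{5.2}
$$
*where $v=v(U,V,z)$ is the unique solution of $V=v+\theta_\varepsilon(U)\big(H(v,z)-v\big)$.*

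3. *Let $\mathcal N$ be totally geodesic, and let $f(U,V,z)$ be a smooth function such that $f\partial_V$ is complete on $\mathcal N$. For every mollifier, the metrics*
$$
g_\varepsilon=g_0+2\alpha f\,\delta_\varepsilon(U)\,dU^2 \tag{5.3}
$$
*converge in the same sense to the shell whose matching is the time-one map of $f\partial_V|_{\mathcal N}$.*

*Proof.* Since $\gamma(\partial_V,\cdot)=0$, we have $\partial_s\gamma_s=\Phi_s^*(f_s\pounds_{\partial_V}\gamma)$. This proves 1.

For 2, put $H^t=v+t(H-v)$ and $\Phi^t(v,z)=(H^t(v,z),z)$. For $0\le t\le1$ these are diffeomorphisms. Their generator is $f^t\partial_V$, where $f^t\circ\Phi^t=H-v$. So (5.2) is a case of (4.8).

For 3, the flow of $\psi(s)f\partial_V$ on $\mathcal N$ is $\Phi_s=\exp(\theta_1(s)f\partial_V)$. $\square$

If $f$ does not depend on $V$, part 3 gives Penrose's shift $H=v+f$. In general, the profile in (5.2) depends on $\theta_\varepsilon(U)$, and this dependence cannot always be removed.

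**Proposition 5.2.** *There is a shell on a null hyperplane in Minkowski space, with $p\ge0$, whose matching is not the time-one map of any smooth vector field $f\partial_V$. This remains true whichever adapted inertial coordinates are used on the two sides. Hence this shell has no representation (5.3).*

The proof is in Appendix A.

**Remark 5.3.** In Minkowski space, the maps $T^\pm$ form the discontinuous transformation of [11]. The singular term proposed there is $2\mathscr H\delta(u)\,dU^2$, with
$$\mathscr H=\partial_vH\,\frac{1+\partial_vH}{1+(\partial_vH)^2}\,(H-v).$$
It agrees with (5.2) when $\partial_vH=1$. In general the coefficients differ for two reasons. First, $\delta(u)$ is not $\delta(U)$. Second, the formal calculation replaces $\theta^2$ by $\theta$ before multiplying by $\delta$, whereas $\theta_\varepsilon^2\delta_\varepsilon\to\frac13\delta$ and $\theta_\varepsilon\delta_\varepsilon\to\frac12\delta$.

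We now specialise to constant curvature $K$, in coordinates of Kundt type (compare [15]). Put

$$
N=(1+K|z|^2)^{-1/2},\qquad h=N^2|dz|^2-KN^4(z\cdot dz)^2.
$$

Thus $h$ is the metric of curvature $K$ in projective coordinates. Its Christoffel symbols are $\delta_A^C\partial_B\log N+\delta_B^C\partial_A\log N$, and
$$\nabla^h\nabla^hN=-KNh,\qquad |dN|_h^2=K(1-N^2).$$
For a function $F(U,V,z)$, consider

$$
g_F=N^2\big(-2\,dU\,dV+(KV^2+2F)\,dU^2\big)+h.
$$

The surfaces $\{z=\mathrm{const}\}$ have Gauss curvature $N^{-2}(K+\partial_V^2F)$ and commuting shape operators
$$S_A=(\partial_A\log N)\,\mathrm{id}-(\partial_AF)\,\partial_V\otimes dU.$$
The leaves orthogonal to them are totally geodesic, with metric $h$. With $i,j,l\in\{U,V\}$, the Gauss, Codazzi and Riccati equations give

$$
\begin{aligned}
R_{UVUV}&=-KN^4-N^2\partial_V^2F,\qquad R_{UVUA}=-N^2\partial_V\partial_AF,\\
R_{iAjB}&=-g_{il}(\nabla^h_AS_B+S_AS_B)^l{}_j=Kg_{ij}h_{AB}-N^2(\partial_A\partial_BF)\,\partial_iU\,\partial_jU,
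\end{aligned}
$$

and $R_{UVVA}=R_{ijAB}=R_{iABC}=0$. In other words,

$$
\operatorname{Riem}(g_F)=\operatorname{Riem}_K(g_F)+\mathcal R_U(-N^2\partial^2F). \tag{5.4}
$$

Here $\partial^2F$ is the matrix of second partial derivatives in $(V,z)$, and $\mathcal R_U$ is $\mathcal R$ with $U$ in place of $u$.

For $F=0$ we obtain a metric $g_0$ of constant curvature, with $\alpha=N^2$. The chart covers a whole totally geodesic null hypersurface if $K\le0$, and an open hemisphere of its generators if $K>0$.

**Theorem 5.4.** *Let $g_\varepsilon$ be given by (5.2) on this background, and take $\ell=dv$. Fix $(U,v,z)$ and put $t=\theta_\varepsilon(U)$. There is a linear isometry $\iota$, preserving time orientation, from the tangent space of the shell spacetime at $(0,v,z)$ to that of $g_\varepsilon$ at $(U,H^t(v,z),z)$, such that*

$$
\iota^*\big(\operatorname{Riem}(g_\varepsilon)-\operatorname{Riem}_K(g_\varepsilon)\big)=\delta_\varepsilon(U)\,\frac{\partial_vH}{N^2(\partial_vH^t)^3}\;\mathcal R([Y]). \tag{5.5}
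$$

*In particular, if the shell is purely gravitational, or if its matter satisfies the null, weak, strong or dominant energy condition, then the same holds exactly for every $g_\varepsilon$. Here matter is measured relative to the cosmological constant of $g_0$.*

*Proof.* Along $\mathcal N$ we have $\nabla_a\partial_b=(\partial_a\log N)\partial_b+(\partial_b\log N)\partial_a$. Therefore

$$
\nabla_a\partial_b\Phi=(\partial_a\partial_bH)\,\partial_V+(\partial_a\log N)\,\partial_b\Phi+(\partial_b\log N)\,\partial_a\Phi.
$$

Since $g_0(L^+,\partial_V)=-1/\partial_vH$, equation (2.2) gives $[Y]=-\partial^2H/\partial_vH$.

Next, $g_\varepsilon=g_F$ with $F=\delta_\varepsilon f^t$. Differentiating the identity $f^t\circ\Phi^t=H-v$ once gives $\partial_Vf^t=(\partial_vH-1)/\partial_vH^t$. Differentiating it twice gives

$$
(\Phi^t)^*\partial^2f^t=(1-t\,\partial_Vf^t)\,\partial^2H=\frac{\partial^2H}{\partial_vH^t}.
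$$

The map $d\Phi^t$ is an isometry from $T\mathcal N$ onto the null hyperplane $\ker dU$. By (2.1) it extends to a linear isometry $\iota$, which preserves time orientation. From $g_\varepsilon(\iota L,\iota\partial_v)=-1$ we obtain $\iota^*dU=(N^2\partial_vH^t)^{-1}du$. Substitution in (5.4) proves (5.5).

The factor in (5.5) is nonnegative, and all the listed conditions are invariant under nonnegative scaling. $\square$

## 6 Energy conditions in arbitrary spacetimes

We return to a general null matching $(\mathcal M,g)$. Let (EC) denote either of the following conditions:

- $\operatorname{Ric}(X,X)\ge0$ for all null $X$;
- $\operatorname{Ric}(X,X)\ge\lambda|g(X,X)|$ for all causal $X$, where $\lambda\in\mathbb R$ is fixed.

In the first case put $\lambda=0$. Both conditions say that $\operatorname{Ric}^\lambda=\operatorname{Ric}+\lambda g$ is nonnegative on a cone of vectors, which we call *admissible*.

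By (3.6), the null energy condition for the shell itself says that $\mathcal G([Y])$ is positive semidefinite (compare [9]). Equivalently,

$$
\rho\ge0,\qquad p\ge0,\qquad |j|^2\le\rho p. \tag{6.1}
$$

Call a relatively compact open set *temporal* if a neighbourhood of its closure carries a smooth function $\tau$ with timelike gradient. Every point has a temporal neighbourhood.

**Theorem 6.1.** *The following are equivalent.*

1. *Both $g^+$ and $g^-$ satisfy (EC), and the shell satisfies (6.1).*
2. *On every temporal set $\mathcal O\subset\mathcal M$, there are smooth metrics that satisfy (EC) and converge to $g$ with curvature.*

*In 2, the metrics can be chosen to satisfy (EC) strictly on nonzero admissible vectors.*

Smoothing the kink and adding a correction term is the strategy of [14], and of Riemannian gluing theorems such as [7]. A final conformal correction is also used in [13]. The difficulty in the null case is that a correction to $\partial_u^2q$ cannot increase the Ricci curvature in the direction of the generator.

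*Proof.* Assume 2, and let $g_i$ be the approximating metrics. Let $X$ be a continuous admissible vector field for $g$, nowhere zero and defined near a point. Adding uniformly small multiples of a timelike field gives $g_i$-admissible fields $X_i\to X$. The Ricci tensors are bounded in $L^1$ and converge as measures, so $\operatorname{Ric}^\lambda(g)(X,X)$ is a nonnegative measure. Its absolutely continuous part gives (EC) on both sides. Its singular part, for null $X$, gives (6.1) by (3.6).

Now assume 1. We work in the coordinates (3.2), over a compact part of $\mathcal N$ that contains $\overline{\mathcal O}\cap\mathcal N$ in its interior.

**Step 1: the smoothing.** Write $q^+-q^-=uD$, so that $D$ is smooth and $D|_{u=0}=-2[Y]$. Take an even mollifier $\psi\ge0$ and put $\beta_\varepsilon=\max(u,0)*\delta_\varepsilon$. Then $\beta_\varepsilon=\max(u,0)$ for $|u|\ge\varepsilon$, and $\beta_\varepsilon'=\theta_\varepsilon$, $\beta_\varepsilon''=\delta_\varepsilon$.

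Choose a smooth convex function $\omega$ that vanishes on $(-\infty,-2]$, is affine on $[2,\infty)$, and has $\omega''=1$ on $[-1,1]$. Put $\omega_\varepsilon(u)=\varepsilon^2\omega(u/\varepsilon)$ and $E=\gamma+\ell\otimes\ell$. For $\mu\ge1$, define

$$
g_{\varepsilon,\mu}=-2\,du\,\ell+q^-+\beta_\varepsilon D-\mu\,\omega_\varepsilon E.
$$

Cut off the last term at a fixed positive value of $u$, where it is $O(\mu\varepsilon)$ with all derivatives. Away from the shell we can then extend $g_{\varepsilon,\mu}$ by $g$ to all of $\mathcal O$. These metrics converge to $g$ with curvature whenever $\mu\varepsilon\to0$.

We claim that, for $g_{\varepsilon,\mu}$-admissible vectors $X$ of unit length in a fixed Riemannian metric,

$$
\operatorname{Ric}^\lambda(g_{\varepsilon,\mu})(X,X)\ge-C/\mu-o(1). \tag{6.2}
$$

Here and below, $C$ is independent of $\mu$, while $o(1)$ tends to zero uniformly as $\varepsilon\to0$ for fixed $\mu$. We may assume that $\mu\varepsilon\le1$.

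**Step 2: proof of (6.2).** Near the shell write $X=a\partial_u+bk+W$ with $W\in\ker\ell$, and put $d=|a|+|W|$. The contractions $\mathcal S$ and $\mathcal G$ are taken with respect to $g_{\varepsilon,\mu}$. For $|u|\le2\varepsilon$, this metric differs from $g|_{(0,y)}$ by at most $C\varepsilon$. Applying (3.6) with $E$ in place of $[Y]$, and using that $X$ is causal, gives

$$
\mathcal S(E)(X,X)\ge a^2+|W|^2-o(1)\qquad(|u|\le2\varepsilon). \tag{6.3}
$$

For $|u|\ge\varepsilon$ we have

$$
\operatorname{Ric}^\lambda(g_{\varepsilon,\mu})=\operatorname{Ric}^\lambda(g)+\tfrac\mu2\,\omega_\varepsilon''\,\mathcal S(E)+o(1).
$$

The admissible cones converge, and $\omega_\varepsilon''$ is bounded, nonnegative and supported in $|u|\le2\varepsilon$. So (EC) and (6.3) give (6.2) in this region.

For $|u|\le\varepsilon$, put $t=\theta_\varepsilon(u)$. Let $g^t=(1-t)g^-+tg^+$, formed in the coordinates (3.2) with $t$ treated as a constant. The two-jet of $g_{\varepsilon,\mu}$ at $(u,y)$ differs from that of $g^t$ at $(0,y)$ by $o(1)$, except for the additional term $\delta_\varepsilon D-\mu E$ in $\partial_u^2q$. Consequently,

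$$
\operatorname{Ric}^\lambda(g_{\varepsilon,\mu})=\operatorname{Ric}^\lambda(g^t)|_{(0,y)}+\delta_\varepsilon\,\mathcal S(Z)+\tfrac\mu2\,\mathcal S(E)+o(1), \tag{6.4}
$$

where $Z=-\frac12D=[Y]+O(\varepsilon)$.

For the first term, the Raychaudhuri equation on $\mathcal N$ gives

$$
\operatorname{Ric}(g^t)(k,k)=\kappa_t\operatorname{tr}\chi-k(\operatorname{tr}\chi)-|\chi|^2,\qquad \chi=\tfrac12\pounds_k\gamma,\qquad \nabla^t_kk=\kappa_tk.
$$

The metrics $g^t$ agree along $\mathcal N$, so $\kappa_t$ is affine in $t$. Thus $\operatorname{Ric}(g^t)(k,k)$ is affine in $t$. It is nonnegative at $t=0$ and $t=1$, hence on $[0,1]$. The first term of (6.4), evaluated on $X$, is therefore at least $-Cd$.

For the second term, put $X'=X+b\nabla u$, so that $|X'|\le C(d+\varepsilon)$. The form $\mathcal G(Z)$ differs by $O(\varepsilon)$ from the positive semidefinite form (3.6). By (3.5),

$$
\mathcal G(Z)(X,X)=\mathcal G(Z)(X',X')\ge-C\varepsilon(d+\varepsilon)^2.
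$$

Moreover, $\frac12\operatorname{tr}\mathcal S(Z)=-p+O(\varepsilon)$ with $p\ge0$, and $-C(d+\varepsilon)\le g_{\varepsilon,\mu}(X,X)\le0$. Hence $\mathcal S(Z)(X,X)\ge-C\varepsilon(d+\varepsilon)$. Since $0\le\delta_\varepsilon\le C/\varepsilon$, the second term is at least $-Cd-o(1)$.

Combining these bounds with (6.3), we obtain

$$
\operatorname{Ric}^\lambda(g_{\varepsilon,\mu})(X,X)\ge\tfrac\mu4d^2-Cd-o(1)\ge-C^2/\mu-o(1).
$$

This proves (6.2).

**Step 3: the conformal correction.** Let $\mu_i\to\infty$, and choose $\varepsilon_i\to0$ sufficiently fast. We obtain metrics $g_i$ that converge to $g$ with curvature and satisfy $\operatorname{Ric}^\lambda(g_i)(X,X)\ge-\eta_i$ on admissible unit vectors, where $0<\eta_i\to0$.

Put $\bar g_i=e^{2\varphi}g_i$ with $\varphi=-\sqrt{\eta_i}\,e^{\nu\tau}$, where $\nu\ge1$ is a constant. We have

$$
\operatorname{Ric}(\bar g_i)=\operatorname{Ric}(g_i)-(n-1)(\nabla^2\varphi-d\varphi\otimes d\varphi)-\big(\Box\varphi+(n-1)|d\varphi|^2\big)g_i.
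$$

The Christoffel symbols of $g_i$ are uniformly bounded. The conformal change therefore increases $\operatorname{Ric}^\lambda(X,X)$ by

$$
\sqrt{\eta_i}\,e^{\nu\tau}\Big(\nu^2\big[(n-1)\,d\tau(X)^2+g_i^{-1}(d\tau,d\tau)\,g_i(X,X)\big]+O(\nu)\Big)+O_\nu(\eta_i).
$$

For large $i$, the square bracket is bounded below by a positive constant on causal unit vectors, because $d\tau$ is timelike. Fix $\nu$ large. The increase is then at least a positive constant times $\sqrt{\eta_i}$, which exceeds $\eta_i$ for large $i$. So $\bar g_i$ satisfies (EC) strictly. Since $\varphi\to0$ in $C^2$, the metrics $\bar g_i$ still converge to $g$ with curvature. $\square$

Unlike Theorem 5.4, this construction changes the metric slightly outside the layer. We do not determine when such a change can be avoided in a general spacetime.

## 7 Examples

**Example 7.1 (a fixed profile with energy flux).** In Minkowski space consider

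$$
-2\,dU\,dV+|dz|^2+2\beta(z)V\,\delta(U)\,dU^2.
$$

By Theorem 5.1(3), every mollifier gives the shell with $H=e^{\beta(z)}v$. From $[Y]=-\partial^2H/\partial_vH$ we find

$$
p=0,\qquad j=d\beta,\qquad \rho=-v\big(\Delta\beta+|d\beta|^2\big).
$$

The term $|d\beta|^2$ shows that the matter content is not linear in the profile.

**Example 7.2 (black hole horizons).** For the Schwarzschild metric $g_0$ of mass $M$ in Kruskal coordinates, (5.2) becomes

$$
g_\varepsilon=g_0+\frac{32M^3}{r}e^{-r/2M}\big(H(v,z)-v\big)\,\delta_\varepsilon(U)\,dU^2.
$$

For $H=v+f(z)$ this regularises the shock wave of Dray and 't Hooft [3]. For general $H$ it converges to the horizon shells of Blau and O'Loughlin [2]. Theorem 5.1 applies equally to the Kerr horizon.

**Example 7.3 (expanding waves).** In four dimensions, let

$$
g_0=-(1-Kr^2)\,dU^2-2\,dU\,dr+r^2\sigma,\qquad \sigma=\frac{4|d\zeta|^2}{(1+|\zeta|^2)^2}.
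$$

The light cone $\{U=0,\ r>0\}$ has $\gamma=r^2\sigma$. Let $Z$ be a conformal vector field of $\sigma$, given locally by $\dot\zeta=Z(\zeta)$ with $Z$ holomorphic. Then $\Xi=Z-\frac r2(\operatorname{div}_\sigma Z)\partial_r$ preserves $\gamma$, and (4.8) reads

$$
g_\varepsilon=-\big(1-Kr^2+r(\operatorname{div}_\sigma Z)\,\delta_\varepsilon\big)dU^2-2\,dU\,dr+\frac{4r^2\,|d\zeta-Z\delta_\varepsilon\,dU|^2}{(1+|\zeta|^2)^2}.
$$

This is the Robinson–Trautman form, quadratic in $\delta$, of [18, 19]. By Theorem 4.2 and Remark 4.3(i), it converges with curvature to Penrose's spherical wave whose warp is the time-one map of $Z$.

Allowing $Z$ to depend on $t=\theta_\varepsilon(U)$ gives, locally, every holomorphic warp $\mathfrak h$ with $\mathfrak h'\ne0$. To see this, normalise $\mathfrak h(0)=0$ and $\mathfrak h'(0)=1$ by Möbius maps, and use the path $\mathfrak h^t(\zeta)=\mathfrak h(t\zeta)/t$.

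## Appendix A. A jump function that is not a time-one map

It is classical that diffeomorphisms seldom embed in smooth flows [6, 16]. For Proposition 5.2 we need an example that also survives every change of inertial coordinates.

*Proof of Proposition 5.2.* Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put

$$
H(v,z)=\nu+\int_0^v\nu^{1-2\vartheta(x)}\,dx,\qquad \nu=2+|z|^2.
$$

This is a jump function, and its pressure is $p=2\vartheta'\log\nu\ge0$.

Changes of adapted inertial coordinates act on the hyperplane by
$$(v,z)\mapsto(av+b\cdot z+c,\;Rz+z_0),$$
with $a>0$ and $R$ orthogonal. After such changes on both sides, the matching $\Phi$ is conjugate, by a map of this kind, to $\Lambda\circ\Phi$ for another such map $\Lambda$. If it is the time-one map of a field $f\partial_V$, then $\Lambda$ must fix $z$. It therefore suffices to show that, for any $a>0$, $b$ and $c$, there is a $z$ for which

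$$
\Gamma(v)=aH(v,z)+b\cdot z+c
$$

is not the time-one map of a smooth vector field on $\mathbb R$.

Take $|z|$ so large that
$$\lambda_0=a\nu>1,\qquad \lambda_1=a/\nu<1,\qquad \Gamma(0)=a\nu+b\cdot z+c>1.$$
The map $\Gamma$ is affine with slope $\lambda_0$ on $(-\infty,0]$, and affine with slope $\lambda_1$ on $[1,\infty)$. It has a repelling fixed point $x_0<0$ and an attracting fixed point $x_1>\Gamma(0)$.

Suppose that $\Gamma$ is the time-one map of $f\partial_v$. A flow on the line has no nonconstant periodic orbits, so $f(x_i)=0$ for $i=0,1$. Linearising at $x_i$ gives $f'(x_i)=\log\lambda_i$. Moreover, $f\circ\Gamma=\Gamma'f$.

It follows that $f(x)/(x-x_0)$ is constant along backward orbits starting in $(x_0,\Gamma(0)]$. These orbits tend to $x_0$, so

$$
f(x)=(x-x_0)\log\lambda_0\qquad\text{on }(x_0,\Gamma(0)].
$$

In the same way, forward orbits give

$$
f(x)=(x-x_1)\log\lambda_1\qquad\text{on }[1,x_1).
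$$

On the nonempty interval $(1,\Gamma(0))$, the derivative $f'$ is thus both positive and negative, a contradiction. $\square$
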